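\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[DKG below the charge norm]{A short proof of global well-posedness for the 1D Dirac--Klein--Gordon system below the charge norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tesfahun's global well-posedness theorem for the Dirac--Klein--Gordon system on the line, with spinor in $H^s$, $s<0$, and scalar field in $H^r$. The proof covers the larger region $-1/4<s<0$, $2\abs{s}<r\le 1+s$. Local conservation of charge and an integration by parts show that the Dirac flow differs from the free flow by a smoothing operator whose norm is sublinear in the scalar field. This bounds the solution on any time interval in one step, without the $I$-method or Bourgain's iteration.
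\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirac--Klein--Gordon (DKG) system on $\R^{1+1}$,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
&\bigl(-i(\gamma^0\partial_t+\gamma^1\partial_x)+M\bigr)\psi=\phi\psi,\\
&(\partial_t^2-\partial_x^2+m^2)\phi=\psi^*\gamma^0\psi,
\end{aligned}
\right.
\qquad
\gamma^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\gamma^1=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The spinor $\psi$ takes values in $\C^2$, the field $\phi$ is real, and the masses $M,m\ge0$ are fixed. At $t=0$ we prescribe
\begin{equation}\label{data}
(\psi,\phi,\partial_t\phi)(0)=(\psi_0,\phi_0,\phi_1)\in\mathcal X^{s,r}:=H^s\times H^r\times H^{r-1}.
\end{equation}
Table \ref{table} shows the main stages in the study of global well-posedness (GWP) for this problem. Intermediate results are listed in \cite{T}.

\begin{table}[h]
\caption{Regions of GWP for data in $\mathcal X^{s,r}$.}\label{table}
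\def\arraystretch{1.3}
\small
\begin{tabular}{|l|c|c|}
\hline
 & $s$ & $r$\\
\hline\hline
Chadam \cite{Ch} & $1$ & $1$\\ \hline
Bournaveas \cite{Bo} & $0$ & $1$\\ \hline
Machihara \cite{Ma}, Pecher \cite{P} & $0$ & $(0,1]$\\ \hline
Machihara, Nakanishi, Tsugawa \cite{MNT} & $[0,\infty)$ & $[s,1+s]$\\ \hline
Selberg \cite{S} & $(-\frac18,0)$ & $(-s+\sqrt{s^2-s},\,1+s]$\\ \hline
Tesfahun \cite{T} & $(-\frac18,0)$ & $(s+\sqrt{s^2-s},\,1+s]$\\ \hline
Candy \cite{Ca} & $(-\frac16,0)$ & $(s-\frac14+\sqrt{(s-\frac14)^2-s},\,1+s]$\\ \hline
\end{tabular}
\end{table}

For $s\ge0$ the results rest on the conservation of the charge $\norm{\psi(t)}_{L^2}^2$, which may be infinite when $s<0$. Selberg \cite{S} was the first to treat negative $s$. He adapted Bourgain's high--low method \cite{B}, and controlled $\phi$ by an induction involving a cascade of free waves. Tesfahun combined this induction with the $I$-method \cite{CKSTT} and obtained the following.

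\begin{theorem}[Tesfahun \cite{T}]\label{thm-T}
GWP holds for \eqref{DKG}, \eqref{data} whenever
$$
-\tfrac18<s<0,\qquad s+\sqrt{s^2-s}<r\le1+s.
$$
\end{theorem}

Candy \cite{Ca} enlarged this region by running the same scheme with sharper bilinear estimates. All three proofs choose a large frequency $N$, develop an $N$-dependent local theory in Bourgain--Klainerman--Machedon spaces, and sum the errors over many short time steps.

Our purpose is to prove Theorem \ref{thm-T} without this apparatus. We quote two results, both of which are also part of the background of \cite{S,T,Ca}. The first is the local theory. (It was extended to $s>-1/2$ in \cite{MNT}, but we do not need this.)

\begin{theorem}[Selberg and Tesfahun \cite{ST}]\label{thm-lwp}
Let $-1/4<s<0$ and $\abs{s}\le r\le1+s$. For every $L>0$ there is $\tau=\tau(L)>0$ such that all data of norm at most $L$ in $\mathcal X^{s,r}$ give a solution of \eqref{DKG} with $(\psi,\phi,\partial_t\phi)\in C([0,\tau];\mathcal X^{s,r})$. In this space the solution depends continuously on the data. It is unique in the class in which it is constructed.\footnote{With $\psi=(u,v)$, this class is $(u,v,\phi,\partial_t\phi)\in X_+^{s,b}\times X_-^{s,b}\times H^{r,b'}\times H^{r-1,b'}$, restricted to the time interval, for suitable $b,b'\in(1/2,1]$. Here $X^{a,b}_\pm$ and $H^{a,b}$ are the $L^2$ spaces with space-time Fourier weights $\angles{\xi}^a\angles{\omega\pm\xi}^b$ and $\angles{\xi}^a\angles{\abs\omega-\abs\xi}^b$, where $\omega$ is the time frequency.}
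\end{theorem}

The second supplies the approximating solutions on which we compute.

\begin{theorem}[Chadam \cite{Ch}]\label{thm-Ch}
All data in $\mathcal X^{1,1}$ give a global solution of \eqref{DKG} with $(\psi,\phi,\partial_t\phi)\in C(\R;\mathcal X^{1,1})$.
\end{theorem}

Here is what we prove.

\begin{theorem}\label{mainthm}
GWP holds for \eqref{DKG}, \eqref{data} whenever
\begin{equation}\label{range}
-\tfrac14<s<0,\qquad 2\abs{s}<r\le1+s.
\end{equation}
That is, the solution of Theorem \ref{thm-lwp} extends uniquely to all times, and for each $T$ it depends continuously on the data in $C([-T,T];\mathcal X^{s,r})$.
\end{theorem}

If $-1/8<s<0$, then $s^2-s>9s^2$, so $s+\sqrt{s^2-s}>2\abs{s}$. Hence \emph{Theorem \ref{mainthm} contains Theorem \ref{thm-T}}. The range $-1/4<s\le-1/6$ is new, as far as we know. For $s>-1/6$, Candy's region also includes some points with $r\le2\abs{s}$, and we do not recover those.

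The idea is to regard the Dirac equation as a linear equation with potential $\phi-M$. Its flow $S(t)$ is unitary on $L^2$, however large $\phi$ is. Let $S_0(t)$ be the free flow, and let $K$ be the size of $\phi$ in $H^\rho$ on $[0,T]$, where $2\abs s<\rho<1/2$. We show that $S(t)-S_0(t)$ has norm $O(\min(1,K\lambda^{-\rho}))$ at frequency $\lambda$. It therefore maps $H^s$ to $H^{-s}$ with norm $O(K^{2\abs{s}/\rho})$. Inserting this in the Klein--Gordon equation gives
$$
K\le C+CK^{2\abs{s}/\rho},
$$
and this bounds $K$ because the exponent is less than one.

Several ingredients have precedents. Smoothing of the Duhamel part of the spinor is the basis of \cite{S}, where it is proved on short time intervals. Estimating $\phi$ below $H^{1/2}$ by the Sobolev product law is also done in \cite{S,T}. Lemma \ref{lem-null} is a form of the known bound for the flux of charge through characteristics; see Huh \cite{H}, Selberg \cite{S2}, and the Bony-type functional of Zhang and Zhao \cite{ZZ}. For free waves it is the null form estimate of \cite{ST}. Our integrations by parts are normal form transformations in the sense of Shatah \cite{Sh}, and writing the spinor as a derivative to expose the null form goes back to Bournaveas \cite{Bo}. The contribution of this note is the sublinear smoothing bound on arbitrary time intervals, and its use in place of an induction.

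Section \ref{sec-prelim} sets up the equations, and Section \ref{sec-est} contains the elementary estimates. Two key lemmas are stated in Section \ref{sec-key}. We deduce Theorem \ref{mainthm} from them in Section \ref{sec-main}, and prove them in Sections \ref{sec-smooth} and \ref{sec-wave}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
We fix an arbitrary $T>0$ and work on $[0,T]\times\R$. The $L^2$ space of this strip is $L^2_{t,x}$, and all other Lebesgue and Sobolev norms are taken in $x$. Constants implicit in $\lesssim$ depend only on $T$, $M$, $m$ and the Sobolev exponents. We put
$$
\sigma=-s,\qquad D_\pm=\partial_t\pm\partial_x,\qquad \angles{\xi}=(1+\xi^2)^{1/2},
$$
$$
\norm{z[t]}_{H^a}=\norm{z(t)}_{H^a}+\norm{\partial_tz(t)}_{H^{a-1}}.
$$
The letters $\lambda,\mu$ range over $\{1,2,4,\dots\}$. We write $P_{\le\lambda}$ for the sharp Fourier projection to $\abs\xi\le\lambda$, and set $P_1=P_{\le1}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$. A norm without subscript is the operator norm on $L^2$.

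A function is \emph{regular} if it lies in $C([0,T];H^1)\cap C^1([0,T];L^2)$. The solutions of Theorem \ref{thm-Ch} are regular, and this is enough to justify every computation below.

\subsection{Rewriting DKG and local conservation of charge}
In terms of the components $\psi=(u,v)$ and the potential $W=\phi-M$, the system \eqref{DKG} reads
\begin{gather}
D_+u=iWv,\qquad D_-v=iWu,\label{Dirac}\\
(D_+D_-+m^2)\phi=2\re(u\bar v).\label{KG}
\end{gather}
These equations are preserved by the reflection $x\mapsto-x$ combined with the exchange of $u$ and $v$. This symmetry swaps $D_+$ and $D_-$.

We shall also treat \eqref{Dirac} as a linear equation. In that case $W$ is any \emph{potential}, meaning a real regular function plus a real constant. Multiplication by $W(t)$ is bounded on $L^2$ and on $H^1$, and is continuous in $t$. So \eqref{Dirac} is uniquely solvable in both spaces, forwards and backwards in time, and $H^1$ data give regular solutions. Let $S(t)$ be the solution operator from time $0$ to time $t$. For $W=0$ it is
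$$
S_0(t)(u_0,v_0)=\bigl(u_0(x-t),v_0(x+t)\bigr).
$$
Since $W$ is real, regular solutions of \eqref{Dirac} satisfy
\begin{equation}\label{charge}
D_+\abs u^2+D_-\abs v^2=2\re\bigl(iW(v\bar u+u\bar v)\bigr)=0.
\end{equation}
Integrating in $x$ shows that $S(t)$ is unitary on $L^2$.

\section{Linear and bilinear estimates}\label{sec-est}

Translations are isometries of $H^a$, so for either sign
\begin{equation}\label{transport}
\norm{w(t)}_{H^a}\le\norm{w(0)}_{H^a}+\int_0^t\norm{D_\pm w(t')}_{H^a}\,dt'.
\end{equation}
Next we recall the Sobolev product law, with its proof.

\begin{lemma}\label{lem-prod}
If $a_1+a_2+a_3>1/2$ and $a_j+a_k\ge0$ for all $j\ne k$, then
$$
\norm{fg}_{H^{-a_3}}\lesssim\norm f_{H^{a_1}}\norm g_{H^{a_2}}.
$$
\end{lemma}

\begin{proof}
By duality, we must bound the integral of $\prod_j\angles{\xi_j}^{-a_j}F_j(\xi_j)$ over the plane $\xi_1+\xi_2+\xi_3=0$, for nonnegative $F_j$ of unit $L^2$ norm. By symmetry, assume that $\abs{\xi_1}$ is the smallest of the $\abs{\xi_j}$. Then $\angles{\xi_2}$ and $\angles{\xi_3}$ are comparable, so the weight is $\lesssim\angles{\xi_1}^{-a_1-a_2-a_3}$, which is in $L^2$. Apply Cauchy--Schwarz in $\xi_2$ and then in $\xi_1$.
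\end{proof}

The constant in the following null form estimate does not depend on the potential.

\begin{lemma}\label{lem-null}
Let $\psi=(u,v)$ be a regular solution of \eqref{Dirac} with any potential, and let $f\in H^1$. Then
$$
\norm{f(x-t)\,v}_{L^2_{t,x}}\le\norm f_{L^2}\norm{\psi(0)}_{L^2}.
$$
\end{lemma}

\begin{proof}
Let $w(t,x)=\int_{x-t}^\infty\abs{f(y)}^2\,dy$. Then $D_+w=0$ and $D_-w=2\abs{f(x-t)}^2$, so \eqref{charge} gives
$$
\frac d{dt}\int w\abs\psi^2\,dx=\int \bigl(D_+(w\abs u^2)+D_-(w\abs v^2)\bigr)\,dx=2\int\abs{f(x-t)\,v}^2\,dx.
$$
Integrate over $[0,T]$, and use $0\le w\le\norm f_{L^2}^2$ and the unitarity of $S(T)$.
\end{proof}

\section{Smoothing estimate and control of the scalar field}\label{sec-key}

The first key lemma compares the Dirac flow with the free flow. The function $\phi$ in it need not solve any equation.

\begin{lemma}[Smoothing estimate]\label{lem-smooth}
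Let $0<\rho<1/2$, let $\phi$ be real and regular, and let $W=\phi-M$. Put
\begin{equation}\label{K}
K=1+\sup_{0\le t\le T}\norm{\phi[t]}_{H^\rho},\qquad R(t)=S(t)-S_0(t).
\end{equation}
Then for all $t\in[0,T]$ and all $\lambda$,
$$
\norm{P_\lambda R(t)}=\norm{R(t)P_\lambda}\lesssim\min(1,K\lambda^{-\rho}).
$$
\end{lemma}

\begin{corollary}\label{cor}
If in addition $0<2\sigma<\rho$, then
$$
\norm{R(t)\psi_0}_{L^2}\lesssim K^{\sigma/\rho}\norm{\psi_0}_{H^{-\sigma}},\qquad
\norm{R(t)\psi_0}_{H^\sigma}\lesssim K^{2\sigma/\rho}\norm{\psi_0}_{H^{-\sigma}}.
$$
\end{corollary}

\begin{proof}
Splitting the sum at $\lambda=K^{1/\rho}$, we find
$$
\sum_\lambda\lambda^\theta\min(1,K\lambda^{-\rho})\lesssim K^{\theta/\rho}\qquad(0<\theta<\rho).
$$
Since $\norm{P_\mu\psi_0}_{L^2}\lesssim\mu^\sigma\norm{\psi_0}_{H^{-\sigma}}$, the first estimate follows by taking $\theta=\sigma$. For the second, apply Lemma \ref{lem-smooth} at the larger of the two frequencies:
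$$
\sum_{\lambda,\mu}\lambda^\sigma\mu^\sigma\norm{P_\lambda R(t)P_\mu}
\lesssim\sum_\lambda\sum_{\mu\le\lambda}\lambda^\sigma\mu^\sigma\min(1,K\lambda^{-\rho})
\lesssim K^{2\sigma/\rho}.\qedhere
$$
\end{proof}

The second key lemma estimates the field generated by a spinor in $H^{-\sigma}$. We shall apply it once to a free spinor and once to the actual solution.

\begin{lemma}\label{lem-wave}
Let $0<\sigma<1/2$ and $\sigma\le r\le1-\sigma$. Let $\psi=(u,v)$ be a regular solution of \eqref{Dirac} with any potential $W$, and put $Q=\sup_{0\le t\le T}\norm{\psi(t)}_{H^{-\sigma}}$. Suppose that $z$ is regular, $F\in C([0,T];L^2)$, and
$$
(D_+D_-+m^2)z=2\re(u\bar v)+F.
$$
Then for $0\le t\le T$,
$$
\norm{z[t]}_{H^r}\lesssim\norm{z[0]}_{H^r}+Q^2+\int_0^t\bigl(Q\norm{W\psi}_{H^{r-1}}+\norm F_{H^{r-1}}\bigr)\,dt'.
$$
\end{lemma}

\section{Proof of Theorem \ref{mainthm}}\label{sec-main}

By \eqref{range} we have $0<\sigma<1/4$ and $2\sigma<r\le1-\sigma$. We can therefore fix $\rho$ with
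$$
2\sigma<\rho<\min(r,1/2).
$$
Let $(\psi,\phi)$ be a regular solution of \eqref{Dirac}, \eqref{KG} whose data have norm at most $E$ in $\mathcal X^{s,r}$, where $E\ge1$. We claim that
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\norm{(\psi,\phi,\partial_t\phi)(t)}_{\mathcal X^{s,r}}\le L,
\end{equation}
with $L$ depending on the solution only through $E$.

\subsection{The bound in $\mathcal X^{s,\rho}$}
Define $K$ by \eqref{K}. It is finite because $\phi$ is regular. Write
$$
(u^0,v^0)=S_0(t)\psi_0,\qquad (U,V)=R(t)\psi_0.
$$
Then \eqref{KG} becomes
$$
(D_+D_-+m^2)\phi=2\re(u^0\overline{v^0})+F,\qquad F=2\re\bigl(u^0\overline V+U\overline{v^0}+U\overline V\bigr).
$$
We apply Lemma \ref{lem-prod} with $(a_1,a_2,a_3)=(-\sigma,\sigma,1-\rho)$ and $(0,0,1-\rho)$, and then Corollary \ref{cor}. This gives, at each time,
$$
\norm F_{H^{\rho-1}}\lesssim\norm{\psi_0}_{H^{-\sigma}}\norm{R(t)\psi_0}_{H^\sigma}+\norm{R(t)\psi_0}_{L^2}^2\lesssim E^2K^{2\sigma/\rho}.
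$$
Now use Lemma \ref{lem-wave} with the exponent $\rho$, with $z=\phi$, and with the free spinor $(u^0,v^0)$, whose potential is zero. The result is
$$
K\lesssim E^2+E^2K^{2\sigma/\rho}.
$$
Since $2\sigma<\rho$ and $1\le K<\infty$, we conclude that $K\lesssim E^{2\rho/(\rho-2\sigma)}$. By Corollary \ref{cor} again,
$$
Q:=\sup_{0\le t\le T}\norm{\psi(t)}_{H^{-\sigma}}\lesssim EK^{\sigma/\rho},
$$
so $Q$ is also bounded in terms of $E$.

\subsection{The bound in $\mathcal X^{s,r}$}
Lemma \ref{lem-prod} with exponents $(r,-\sigma,1-r)$, together with $r-1\le-\sigma$, gives
$$
\norm{(\phi-M)\psi}_{H^{r-1}}\lesssim(1+\norm{\phi}_{H^r})\,Q.
$$
We apply Lemma \ref{lem-wave} to $\psi$ itself, with $z=\phi$ and $F=0$, and obtain
$$
\norm{\phi[t]}_{H^r}\lesssim E+Q^2+Q^2\int_0^t\norm{\phi[t']}_{H^r}\,dt'.
$$
Gronwall's inequality now proves \eqref{apriori}.

\subsection{Rough data}
Given data in $\mathcal X^{s,r}$ of norm at most $E$, approximate them in $\mathcal X^{s,r}$ by data in $\mathcal X^{1,1}$ obeying the same bound. Let $w_n=(\psi_n,\phi_n,\partial_t\phi_n)$ be the corresponding solutions from Theorem \ref{thm-Ch}. They satisfy \eqref{apriori} with a common $L$. They also belong to the uniqueness class of Theorem \ref{thm-lwp}, since $D_+u_n$, $D_-v_n$ and $D_+D_-\phi_n$ lie in $C([0,T];H^1)$.

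Choose $\tau\le\tau(L)$ such that $T/\tau$ is an integer. By Theorem \ref{thm-lwp}, $w_n$ converges in $C([0,\tau];\mathcal X^{s,r})$ to the local solution $w$ with the given data. In particular $w_n(\tau)\to w(\tau)$ and $\norm{w(\tau)}_{\mathcal X^{s,r}}\le L$. The same argument therefore applies on $[\tau,2\tau]$, and so on up to time $T$.

The step $\tau$ is the same for all data of norm at most $E$, so uniqueness and continuous dependence on $[0,T]$ follow from their local versions. Finally, $T$ was arbitrary, and negative times are covered by the symmetry $(u,v,\phi)(t)\mapsto(\bar v,\bar u,\phi)(-t)$. \qed

\section{Proof of Lemma \ref{lem-smooth}}\label{sec-smooth}

The operators $S=S(t)$ and $S_0=S_0(t)$ are unitary, so $\norm R\le2$ and
$$
R^*=S^{-1}-S_0^{-1}=-S_0^{-1}RS^{-1}.
$$
Since $S_0$ commutes with $P_\lambda$, it follows that $\norm{RP_\lambda}=\norm{P_\lambda R^*}=\norm{P_\lambda R}$. It remains to show that
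$$
\norm{P_\lambda R}\lesssim\delta:=K\lambda^{-\rho}\qquad\text{when }\delta<1.
$$
In this case $\lambda\ge2$, because $K\ge1$.

Let $\psi_0\in H^1$ with $\norm{\psi_0}_{L^2}=1$, and write $(u,v)=S(t)\psi_0$ and $(U,V)=R(t)\psi_0$. By density and the reflection symmetry, it suffices to estimate $P_\lambda U$. We test against $g(t,x)=f(x-t)$, where $f=P_\lambda f$ and $\norm f_{L^2}=1$. Since $D_+U=iWv$, $U(0)=0$ and $D_+g=0$,
\begin{equation}\label{dual}
\int U(t,x)\,g(t,x)\,dx=i\int_0^t\!\!\int Wvg\,dx\,dt'.
\end{equation}
By duality, our task is to show that the right side is $O(\delta)$.

Let $h=-\frac12\partial_x^{-1}g$, defined by division in Fourier space. This is again a function of $x-t$ with frequencies in $\lambda/2<\abs\xi\le\lambda$. Hence
\begin{equation}\label{h}
D_-h=g,\qquad\norm h_{L^2}\lesssim\lambda^{-1},\qquad\norm h_{L^\infty}\lesssim\lambda^{-1/2}.
\end{equation}
Split $W=W_1+W_2$, where $W_1=P_{\le\lambda}\phi-M$ and $W_2=\phi-P_{\le\lambda}\phi$. At each time,
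\begin{equation}\label{W}
\norm{W_2}_{L^2}\lesssim\delta,\qquad\norm{D_-W_1}_{L^2}\lesssim\lambda\delta,\qquad
\norm{W_1}_{L^\infty}\lesssim M+K\lambda^{1/2-\rho}\lesssim\lambda^{1/2}\delta.
\end{equation}
The first two bounds follow from Plancherel's theorem. The third follows from Cauchy--Schwarz in Fourier space, since $\rho<1/2$.

Using $g=D_-h$ and $D_-v=iWu$, we write
$$
Wvg=W_2\,vg-(D_-W_1)\,vh+D_-(W_1vh)-iW_1(W_1+W_2)\,uh.
$$
We integrate the four terms over $[0,t]\times\R$. For the first two, Cauchy--Schwarz, Lemma \ref{lem-null}, \eqref{h} and \eqref{W} give
$$
\norm{W_2}_{L^2_{t,x}}\norm{vg}_{L^2_{t,x}}+\norm{D_-W_1}_{L^2_{t,x}}\norm{vh}_{L^2_{t,x}}\lesssim\delta+\lambda\delta\cdot\lambda^{-1}\lesssim\delta.
$$
For the other two, recall that $\norm{\psi(t')}_{L^2}=1$ for all $t'$. The third term leaves only boundary terms at times $0$ and $t$, each bounded by
$$
\norm{W_1}_{L^\infty}\norm v_{L^2}\norm h_{L^2}\lesssim\lambda^{-1/2}\delta\le\delta.
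$$
At each time, the $L^1$ norm of the fourth term is at most
$$
\norm{W_1}_{L^\infty}\bigl(\norm{W_1}_{L^\infty}\norm h_{L^2}+\norm{W_2}_{L^2}\norm h_{L^\infty}\bigr)\norm u_{L^2}
\lesssim\lambda^{1/2}\delta\cdot\lambda^{-1/2}\delta=\delta^2\le\delta.
$$
Thus \eqref{dual} is $O(\delta)$. \qed

\section{Proof of Lemma \ref{lem-wave}}\label{sec-wave}

Let $J=(1+\partial_x)^{-1}$, which maps $H^a$ isometrically onto $H^{a+1}$, and put $A=Ju$. Then $D_+A=iJ(Wv)$, and so
$$
2u=2A+2\partial_xA=2A+iJ(Wv)-D_-A.
$$
Multiplying by $\bar v$ and using $D_-\bar v=-i\overline{Wu}$, we get
$$
2u\bar v=-D_-(A\bar v)+G,\qquad G=2A\bar v+iJ(Wv)\,\bar v-iA\,\overline{Wu}.
$$
The equation for $z$ therefore takes the form
\begin{equation}\label{normalform}
D_-\bigl(D_+z+\re(A\bar v)\bigr)=\re G+F-m^2z.
\end{equation}

Because $\sigma<1/2$ and $\sigma\le r\le1-\sigma$, Lemma \ref{lem-prod} applies with the exponents $(r,-\sigma,1-r)$ and $(1-\sigma,r-1,1-r)$. Also $\norm A_{H^r}\le\norm A_{H^{1-\sigma}}\le Q$. Hence
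\begin{align*}
\norm{A\bar v}_{H^{r-1}}&\lesssim\norm A_{H^r}\norm v_{H^{-\sigma}}\le Q^2,\\
\norm{J(Wv)\,\bar v}_{H^{r-1}}&\lesssim\norm{J(Wv)}_{H^r}\norm v_{H^{-\sigma}}\le Q\norm{W\psi}_{H^{r-1}},\\
\norm{A\,\overline{Wu}}_{H^{r-1}}&\lesssim\norm A_{H^{1-\sigma}}\norm{Wu}_{H^{r-1}}\le Q\norm{W\psi}_{H^{r-1}}.
\end{align*}
Let $B(t)$ denote the right side of the inequality to be proved; it is nondecreasing in $t$. Applying \eqref{transport} to \eqref{normalform} gives
$$
\norm{D_+z(t)}_{H^{r-1}}\lesssim B(t)+\int_0^t\norm{z[t']}_{H^r}\,dt'.
$$
The same bound holds for $D_-z$ by the reflection symmetry, and for $z$ itself by integrating $\partial_tz$ in time. Since
$$
\norm{z[t]}_{H^r}\lesssim\norm{D_+z(t)}_{H^{r-1}}+\norm{D_-z(t)}_{H^{r-1}}+\norm{z(t)}_{H^{r-1}},
$$
Gronwall's inequality yields $\norm{z[t]}_{H^r}\lesssim B(t)$. \qed

\end{document}
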